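\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{construction}{Construction}[section]
\newtheorem{hypothesis}{Hypothesis}[section]

\let\leq=\leqslant
\let\geq=\geqslant
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\def\P{\mathcal{P}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\Al}{\mathrm{A}}
\newcommand{\Soc}{\mathrm{Soc}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}

\title{On flag-transitive $2$-designs with arbitrary $\lambda$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, with no restriction on the parameters, the O'Nan--Scott types of the primitive groups that act flag-transitively on a $2$-$(v,k,\lambda)$ design. Such a group is affine, or almost simple, or has a product action with exactly two simple factors in its socle, unless the design is one particular design with $v=343$ and $k=20$, which we construct. We also reduce the point actions to a short list when the socle is an alternating or classical group of degree or dimension at least $100$. Both results rest on a sharp inequality valid for every flag-transitive $2$-design: each nontrivial irreducible constituent $\chi$ of the permutation character on points satisfies $\chi(1)^2\geq k(v-1)/(v-k)$.
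\end{abstract}

\section{Introduction}

A \emph{$2$-$(v,k,\lambda)$ design} $\D=(\P,\B)$ consists of a set $\P$ of $v$ \emph{points} and a nonempty set $\B$ of $k$-subsets of $\P$, called \emph{blocks}, with every pair of points lying in exactly $\lambda$ blocks. We always assume that $2\leq k<v$, and we write $r$ for the number of blocks on a point. A \emph{flag} is a pair $(\alpha,B)$ with $\alpha\in B\in\B$. A group of permutations of $\P$ preserving $\B$ is \emph{flag-transitive} if it has a single orbit on flags, and \emph{point-primitive} if it is primitive on $\P$.

Classifications of flag-transitive designs begin with a reduction theorem. For $\lambda=1$, Buekenhout, Delandtsheer and Doyen~\cite{BDD} showed that the group is affine or almost simple, and this led to the classification in~\cite{BDDKLS}. For $\lambda=2$, the reduction was begun by O'Reilly Regueiro~\cite{Reg} and by Liang and Zhou~\cite{LZ}, and was completed by Devillers, Liang, Praeger and Xia~\cite{DLPX}. The designs with $\lambda=2$ have since been classified, apart from those with a one-dimensional affine group (see~\cite{LM}).

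Point-primitive flag-transitive groups have been shown to be affine or almost simple under several other hypotheses. These include $\gcd(r,\lambda)=1$~\cite{Zie}, $\lambda\geq\gcd(r,\lambda)^2$~\cite{LZZ}, and $\lambda$ prime~\cite{ZC}. For symmetric designs they include $\lambda\leq100$~\cite{TZ}, $k>\lambda(\lambda-2)$~\cite{CSZ}, and $\gcd(k,\lambda)$ prime~\cite{LSZ}.

Much less is known without such a hypothesis. Twisted wreath type does not occur (see~\cite{CSZ} and~\cite[Proposition~3.1]{LSZ}). On the other hand, Alavi, Daneshkhah, Devillers and Praeger~\cite{ADDP} give flag-transitive $2$-designs for $\Sy_w\wr\Sy_2$ in product action, for infinitely many $w$. So a general reduction theorem must allow a third type of group. It must also allow the following design.

\begin{construction}\label{cons}
Let $\Sy_7\wr\Sy_3$ act in product action on $\P=\{1,\dots,7\}^3$, and let
\[
B_0=\{(a,b,b),\ (b,a,b)\mid a\in\{6,7\},\ 1\leq b\leq5\}.
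\]
Let $\D_0$ have point set $\P$, and as blocks the images of $B_0$ under $\Sy_7\wr\Sy_3$.
\end{construction}

By Proposition~\ref{exist}, $\D_0$ is a flag-transitive $2$-$(343,20,1296000)$ design. Our main result says that nothing else arises.

\begin{theorem}\label{Th1}
Let $G$ be a flag-transitive, point-primitive group of automorphisms of a $2$-$(v,k,\lambda)$ design $\D$. Then one of the following holds.
\begin{enumerate}
\item[\rm(i)] $G=V{:}G_0$ is affine, and every orbit of $G_0$ on the nonzero vectors of the dual space of $V$ has length greater than $v^{1/3}$.
\item[\rm(ii)] $G$ is almost simple.
\item[\rm(iii)] $v=w^2$ and $\Soc(H)^2\leq G\leq H\wr\Sy_2$ in product action, where $H$ is an almost simple primitive group of degree $w$.
\item[\rm(iv)] $\D\cong\D_0$ and $\Soc(G)=\Al_7^3$.
\end{enumerate}
\end{theorem}

All four cases occur. The theorem also bears on imprimitive groups. If a flag-transitive group preserves a nontrivial partition of the points, then the groups induced on a class and on the set of classes are again flag-transitive on $2$-designs (see~\cite{CZ}). Hence Theorem~\ref{Th1} applies to each primitive group induced along a maximal chain of invariant partitions.

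We turn next to case~(ii). The socle $\PSL(n,q)$ with $n\geq3$ was treated in~\cite{DLPX} for $\lambda=2$, and linear and unitary socles were treated in~\cite{ZLO} for $\lambda\geq\gcd(r,\lambda)^2>1$. For unrestricted $\lambda$ one cannot expect a list of designs, since a $2$-transitive group yields a flag-transitive design from every orbit, of length between $2$ and $v-1$, of every subgroup. One can, however, ask for the point actions.

\begin{theorem}\label{Th2}
Let $G$ be a flag-transitive, point-primitive group of automorphisms of a $2$-design $(\P,\B)$, and let $X=\Soc(G)$.
\begin{enumerate}
\item[\rm(a)] If $X=\Al_n$ with $n\geq100$, then $\P$ is the set of $j$-subsets of $\{1,\dots,n\}$ for some $j\leq3$. Moreover, $j=3$ occurs for at most finitely many $n$.
\item[\rm(b)] Suppose that $X$ is a classical simple group whose natural module has dimension $n\geq100$. Then $\P$ is an orbit of subspaces of dimension or codimension at most $3$; or $X=\PSL(n,q)$ and $\P$ is an orbit of pairs consisting of a $1$-space and a hyperplane; or $X=\mathrm{Sp}(n,q)$ with $q$ even and with point stabiliser $\mathrm{O}^{\pm}(n,q)$ in $X$.
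\end{enumerate}
\end{theorem}

We do not claim that every action in Theorem~\ref{Th2} occurs. The remaining almost simple groups and the one-dimensional affine groups are not classified here.

Most earlier reductions bound $v$ by combining Fisher's inequality with the fact that $r/\gcd(r,\lambda)$ divides each nontrivial subdegree. The resulting bound weakens as $\gcd(r,\lambda)$ grows. We replace it by the following bounds, in which $\lambda$ does not appear. They require neither primitivity nor the classification of finite simple groups.

\begin{theorem}\label{Th3}
Let $G$ be a flag-transitive group of automorphisms of a $2$-$(v,k,\lambda)$ design.
\begin{enumerate}
\item[\rm(i)] If $\chi$ is a nontrivial irreducible constituent of the permutation character of $G$ on points, then
\[
\chi(1)^2\geq\frac{k(v-1)}{v-k}>k.
\]
\item[\rm(ii)] Every subgroup of $G$ of index at most $(4v)^{1/4}$ is transitive on points.
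\end{enumerate}
\end{theorem}

The first inequality in (i) is an equality for the two point-imprimitive $2$-$(16,6,2)$ designs that form the exceptions in~\cite[Theorem~1.1]{DLPX}, with $\chi(1)=3$. It is also an equality, with $\chi(1)=w-1$, for the groups of Cameron and Praeger~\cite{CP2} that preserve a $w\times w$ grid in the symplectic designs. There $w$ is a power of $2$ and $k=w(w-1)/2$.

We prove Theorem~\ref{Th3} in Section~\ref{sec3}, and deduce Theorems~\ref{Th1} and~\ref{Th2} in Sections~\ref{sec4} and~\ref{sec5}. No computer calculations are needed.

\section{Preliminaries}

For a $2$-$(v,k,\lambda)$ design we put
\[
c=\frac{\lambda}{r}=\frac{k-1}{v-1},
\]
and we let $e$ be the denominator of $c$ in lowest terms. Since $1/e\leq c<1$,
\begin{equation}\label{basic}
e>1,\qquad e\mid v-1,\qquad v<ek.
\end{equation}
A function $\varphi\colon\P\times\P\to\mathbb{C}$ is \emph{$G$-invariant} if $\varphi(\alpha^g,\beta^g)=\varphi(\alpha,\beta)$ for all $g\in G$. The first lemma is a weighted form of the standard count behind~\cite[Lemma~2.2(iv)]{DLPX}.

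\begin{lemma}\label{count}
Let $G$ be flag-transitive on a $2$-design, let $(\alpha,B)$ be a flag, and let $\varphi$ be $G$-invariant. Then
\[
\sum_{\beta\in B}\varphi(\alpha,\beta)=\varphi(\alpha,\alpha)+c\sum_{\beta\in\P\setminus\{\alpha\}}\varphi(\alpha,\beta).
\]
In particular, each $G_\alpha$-invariant subset $\Gamma$ of $\P\setminus\{\alpha\}$ satisfies $|B\cap\Gamma|=c|\Gamma|$, so $e$ divides $|\Gamma|$.
\end{lemma}

\begin{proof}
As $G_\alpha$ is transitive on the $r$ blocks through $\alpha$, the left side is the same for each of them. Its sum over these blocks is $r\varphi(\alpha,\alpha)+\lambda\sum_{\beta\neq\alpha}\varphi(\alpha,\beta)$.
\end{proof}

The second lemma is taken from Cameron and Praeger~\cite[Propositions~1.1 and~1.3]{CP}.

\begin{lemma}\label{over}
Let $G$ be transitive on a $v$-set $\P$. Let $B$ be a $k$-subset, with $2\leq k<v$, on which $G_B$ is transitive, and let $\alpha\in B$.
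\begin{enumerate}
\item[\rm(i)] If $|B\cap\Gamma|/|\Gamma|$ is the same for all orbits $\Gamma\neq\{\alpha\}$ of $G_\alpha$, then $(\P,B^G)$ is a $2$-design on which $G$ is flag-transitive.
\item[\rm(ii)] If $(\P,B^G)$ is a $2$-design and $G\leq N\leq\mathrm{Sym}(\P)$, then $(\P,B^N)$ is a $2$-design on which $N$ is flag-transitive.
\end{enumerate}
\end{lemma}

Passing from $G$ to $N$ in (ii) may change $\lambda$, but it does not change $v$, $k$, $c$ or $e$.

For a nonabelian simple group $T$ and $d\geq2$, let $A(d,T)=T^d.(\Out(T)\times\Sy_d)$ be the full group of diagonal type. It acts on the $|T|^{d-1}$ cosets
\[
[x_1,\dots,x_d]=\{(tx_1,\dots,tx_d)\mid t\in T\},
\]
and the stabiliser of $[1,\dots,1]$ is $\Aut(T)\times\Sy_d$. We use the O'Nan--Scott theorem~\cite{LPS1} in the following form, in which (ii) covers the diagonal, compound diagonal and twisted wreath types.

\begin{lemma}\label{ONS}
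A finite primitive group $G$ that is neither affine nor almost simple satisfies one of the following, with wreath products in product action.
\begin{enumerate}
\item[\rm(i)] $\Soc(H)^\ell\leq G\leq H\wr\Sy_\ell$, where $\ell\geq2$, $H$ is almost simple and primitive, and $G$ is transitive on the $\ell$ coordinates.
\item[\rm(ii)] $G\leq A(d,T)\wr\Sy_\ell$ for some $T$, $d\geq2$ and $\ell\geq1$.
\end{enumerate}
\end{lemma}

Our last preliminary result depends on the classification of finite simple groups.

\begin{lemma}\label{simple}
Let $T$ be a nonabelian simple group. Then $4$ divides $|T|$, $|\Out(T)|\leq|T|$, and no prime divides the lengths of all the $\Aut(T)$-orbits on $T\setminus\{1\}$.
\end{lemma}

\begin{proof}
The first assertion is well known, and the second holds because $T$ is $2$-generated. Suppose that a prime $p$ divides all the orbit lengths. Then $p$ divides $|T|-1$, and a Sylow $p$-subgroup $R$ of $\Aut(T)$ fixes no nonidentity element of $T$. Since $p\nmid|T|$ and $R\neq1$, the group $T$ is of Lie type and $R$ is conjugate to a group of field automorphisms (see~\cite[Sections~2.5 and~7.1]{GLS}). Such a group centralises a nontrivial subfield subgroup, a contradiction.
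\end{proof}

\section{Proof of Theorem~\ref{Th3}}\label{sec3}

We represent points by unit vectors in a submodule, as in the treatment of the Krein conditions in~\cite{CGS}, and we use the trace estimate for a Gram matrix that underlies the Welch bound~\cite{Welch}. The key point is that flag-transitivity places the vectors of a block in an affine hyperplane.

Let $W$ be a submodule of $\mathbb{C}^{\P}$ affording $\chi$, let $D=\chi(1)$, and let $E$ be the matrix of the orthogonal projection onto $W$. This Hermitian idempotent commutes with $G$, has constant diagonal $D/v$, and annihilates the constant functions. Hence $\varphi(\alpha,\beta)=(v/D)E_{\alpha\beta}$ is $G$-invariant, is the Gram matrix of a family of unit vectors $u_\alpha$ in a space of dimension $D$, and satisfies
\[
\sum_{\beta\in\P}\varphi(\alpha,\beta)=0,\qquad \sum_{\beta\in\P}|\varphi(\alpha,\beta)|^2=\frac vD.
\]
Put
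\[
\delta=\frac{1-c}{k}=\frac{v-k}{k(v-1)}.
\]
Then $0<\delta<1$, and $cv/k=1-\delta$ because $k=1-c+cv$. Let $B$ be a block. Applying Lemma~\ref{count} to $\varphi$ and to $|\varphi|^2$ gives, for every $\alpha\in B$,
\begin{equation}\label{moments}
\frac1k\sum_{\beta\in B}\varphi(\alpha,\beta)=\delta,\qquad
\frac1k\sum_{\beta\in B}|\varphi(\alpha,\beta)|^2=\delta+\frac{1-\delta}{D}.
\end{equation}

Let $u_B=k^{-1}\sum_{\beta\in B}u_\beta$. By~\eqref{moments}, $\langle u_\alpha,u_B\rangle=\delta$ for all $\alpha\in B$, and so $\langle u_B,u_B\rangle=\delta>0$. Thus the vectors $u_\alpha-u_B$ with $\alpha\in B$ are orthogonal to the nonzero vector $u_B$. Their Gram matrix $Q$ therefore has rank at most $D-1$. Its entries are $\varphi(\alpha,\beta)-\delta$, so~\eqref{moments} yields
\[
\operatorname{tr}Q=k(1-\delta),\qquad
\operatorname{tr}Q^2=k^2\Bigl(\delta+\frac{1-\delta}{D}-\delta^2\Bigr)=k^2(1-\delta)\Bigl(\delta+\frac1D\Bigr).
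\]
The Cauchy--Schwarz inequality for the nonzero eigenvalues of $Q$ gives $(\operatorname{tr}Q)^2\leq(D-1)\operatorname{tr}Q^2$. Hence $1-\delta\leq(D-1)(\delta+1/D)$, which simplifies to $D^2\delta\geq1$. This proves part~(i).

A submodule of $\mathbb{C}^{\P}$ containing a nonconstant function has a nontrivial irreducible constituent. So if $D$ is the dimension of any such submodule, then
\begin{equation}\label{key}
k\leq(1-c)D^2<D^2.
\end{equation}

\begin{lemma}\label{family}
Let $G$ be flag-transitive on a $2$-$(v,k,\lambda)$ design and transitive on a set $\Sigma$ of size $M$. Suppose that $\alpha\mapsto\Sigma(\alpha)$ is a $G$-equivariant map from points to $h$-subsets of $\Sigma$, where $0<h<M$. Then $k<M^2$ and $v<h(M-h)M^2$.
\end{lemma}

\begin{proof}
For $\sigma\in\Sigma$, the set $\{\alpha\mid\sigma\in\Sigma(\alpha)\}$ has size $hv/M$. The characteristic functions of these sets are nonconstant and span a submodule of dimension at most $M$. So $k<M^2$ by~\eqref{key}.

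Lemma~\ref{count}, applied to $\varphi(\alpha,\beta)=|\Sigma(\alpha)\cap\Sigma(\beta)|$, shows that $e$ divides $h(hv/M-1)$. Hence $e$ divides $h(hv-M)$. As $v\equiv1\pmod e$, it follows that $e$ divides $h(M-h)$. Now use $v<ek$.
\end{proof}

Finally, let $L$ be a subgroup of index $M$ with an orbit $F\neq\P$ on points. Let $\Sigma$ be the set of right cosets of $L$, and let $\Sigma(\alpha)=\{Lg\mid\alpha\in F^g\}$. Lemma~\ref{family} gives $v<M^4/4$, proving part~(ii). \qed

\section{Proof of Theorem~\ref{Th1}}\label{sec4}

We begin by checking that Construction~\ref{cons} gives a design.

\begin{proposition}\label{exist}
The structure $\D_0$ is a $2$-$(343,20,1296000)$ design on which $\Sy_7\wr\Sy_3$ is flag-transitive.
\end{proposition}

\begin{proof}
The stabiliser of $B_0$ contains $\Sy_5$ acting simultaneously in all three coordinates, the transposition $(6\,7)$ in any one coordinate, and the interchange of the first two coordinates. These generate a group of order $1920$ that is transitive on $B_0$.

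This group is the whole stabiliser. Indeed, the third coordinate is the only one from which some symbols are absent. In the other two, $6$ and $7$ occur five times each and the remaining symbols twice. Finally, for an element fixing the coordinates, the permutation of $\{1,\dots,5\}$ in the third coordinate determines those in the first two.

The nontrivial suborbits at $\alpha=(6,1,1)$ are the sets of points at Hamming distance $1$, $2$ and $3$, of sizes $18$, $108$ and $216$. The only point of $B_0$ at distance $1$ is $(7,1,1)$. Those at distance $2$ are the four points $(6,b,b)$ with $b\neq1$ and the two points $(1,a,1)$. The other $12$ are at distance $3$. Thus Lemma~\ref{over}(i) applies, and
\[
\lambda=\frac{6\cdot(7!)^3}{1920}\cdot\frac{20\cdot19}{343\cdot342}=1296000.\qedhere
\]
\end{proof}

\subsection{Product actions with at least three coordinates}

By Lemma~\ref{over}(ii), it is enough to consider full wreath products.

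\begin{hypothesis}\label{H}
The group $G=\Sy_w\wr\Sy_\ell$, with $w\geq5$ and $\ell\geq3$, is flag-transitive on a $2$-design with point set $\Delta^\ell$, where $|\Delta|=w$. We fix a flag $(\alpha,B)$, put $K=G_B$, and let $K_0$ be the kernel of $K$ on the set of coordinates.
\end{hypothesis}

Write $[j]=(w^j-1)/(w-1)$ and $D=\ell(w-1)$. Call two points \emph{neighbours} if they differ in exactly one coordinate. The point $\alpha$ has $D$ neighbours, and by Lemma~\ref{count} the number of them in $B$ is $s=cD$. So $s$ is an integer with $0<s<D$, and
\begin{equation}\label{k}
k=1+\frac{s[\ell]}{\ell}.
\end{equation}
The functions $\beta\mapsto\sum_if_i(\beta_i)$, where each $f_i\colon\Delta\to\mathbb{C}$ has sum zero, form a submodule of dimension $D$. Hence~\eqref{key} gives $k\leq D(D-s)$, that is,
\begin{equation}\label{sbound}
s(w^\ell-1+D^2)\leq D^3-D.
\end{equation}
Also $k$ divides $|G|$, so
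\begin{equation}\label{smooth}
\text{no prime divisor of $k$ exceeds $\max(w,\ell)$.}
\end{equation}

\begin{lemma}\label{five}
Under Hypothesis~\ref{H}, $\ell\leq4$.
\end{lemma}

\begin{proof}
By~\eqref{sbound}, $sw^\ell<\ell^3(w-1)^3$. This fails for $\ell=6$, since $6(w-1)<w^2$, and therefore fails for all $\ell\geq6$. If $\ell=5$, it gives $s\leq4$ and $w\leq10$. Then~\eqref{k} forces $w\equiv1\pmod5$, so $w=6$, and $s=1$ by~\eqref{sbound}. But now $k=312$ is divisible by $13$, contrary to~\eqref{smooth}.
\end{proof}

For $\ell=3$ and $4$ we need finer information. Call a pair $(i,\gamma)$ with $\gamma\in\Delta$ a \emph{letter in coordinate $i$}, and regard each point $\beta$ as the set of its $\ell$ letters $(i,\beta_i)$. Let $u$ be the number of \emph{unused} letters, that is, letters lying in no point of $B$. For each coordinate $i$, define:
\begin{itemize}
\item $I_i$, the $K$-orbit of the coordinate $i$;
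\item $O_i$, the $K$-orbit of the letter $(i,\alpha_i)$;
\item $a_i$, the number of letters of $O_i$ in coordinate $i$, so that $|O_i|=|I_i|a_i$;
\item $t_i=|\alpha\cap O_i|$, and $k_i=|\{\beta\in B\mid\beta_i=\alpha_i\}|$.
\end{itemize}
Every point of $B$ has exactly $t_i$ letters in $O_i$, so $k_i|O_i|=kt_i$. We set
\[
m_i=\frac{k}{k_i}=\frac{|I_i|a_i}{t_i},\qquad y_i=m_i-w,\qquad z_i=\ell k_i-s\bigl([\ell-1]-[\ell-2]y_i\bigr).
\]

\begin{lemma}\label{ident}
Under Hypothesis~\ref{H}, the following hold.
\begin{enumerate}
\item[\rm(i)] Unless $(|I_i|,t_i)$ is $(3,2)$ or $(4,3)$, the number $m_i$ is an integer dividing $k$.
\item[\rm(ii)] If $t_i=|I_i|$, in particular if $K$ fixes the coordinate $i$, then $0\leq-y_i\leq u$. If $K$ is transitive on coordinates, then $\ell$ divides $u$.
\item[\rm(iii)] $\sum_iy_i=-u$ and $\sum_ik_i=\ell+s[\ell-1]$.
\item[\rm(iv)] $m_iz_i=\ell+s(1-y_i+[\ell-2]y_i^2)>0$, and $\sum_iz_i+s[\ell-2]u=\ell^2$.
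\end{enumerate}
\end{lemma}

\begin{proof}
Part~(i) holds because $t_i\leq|I_i|\leq4$. If $t_i=|I_i|$, then the letters used in coordinate $i$ are exactly the $a_i=m_i$ letters from $O_i$. Coordinates in one $K$-orbit have equally many unused letters. This gives~(ii).

The orbit $O_i$ occurs $t_i$ times among $O_1,\dots,O_\ell$, so $\sum_im_i$ is the number $\ell w-u$ of used letters. Lemma~\ref{count} with $\varphi(\alpha,\beta)=|\alpha\cap\beta|$ gives $\sum_ik_i=\ell+c\ell(w^{\ell-1}-1)$. This proves~(iii). Finally, by~\eqref{k},
\[
m_iz_i=\ell+s[\ell]-s(w+y_i)\bigl([\ell-1]-[\ell-2]y_i\bigr).
\]
The first identity in~(iv) follows on using $[j]=w[j-1]+1$, and the second follows from~(iii).
\end{proof}

\begin{lemma}\label{four}
Under Hypothesis~\ref{H}, $\ell\neq4$.
\end{lemma}

\begin{proof}
Suppose that $\ell=4$. Then $k=1+s(w+1)(w^2+1)/4$, and~\eqref{sbound} becomes
\[
s(w^3+w^2+17w-15)\leq64(w-1)^2-4.
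\]
It follows that either $s\leq3$ and $w$ is odd, or $s=4$ and $w\leq10$. By Lemma~\ref{ident}(iv),
\begin{equation}\label{z4}
z_i=\frac{4+s(1-y_i+(w+1)y_i^2)}{w+y_i}=sy_i^2+\frac{4-s(y_i-1)(y_i^2+1)}{w+y_i},
\end{equation}
and $\sum_iz_i+s(w+1)u=16$. In particular $0<z_i<16$ and $u\leq2$.

We first show that some $y_i$ is an integer at most $2$. This is clear if all the $y_i$ are integers, or if $K$ fixes a coordinate. Otherwise $K$ is transitive on coordinates, and we may take $(t_1,\dots,t_4)=(3,3,3,1)$, with $y_1=y_2=y_3$ not an integer. Then $4$ divides $u$, so $u=0$, and $y_4=-3y_1$ is an integer other than $3$. If $y_4\geq4$, then the first expression in~\eqref{z4} gives
\[
z_4\geq\frac{16w+17}{w+4}\geq\frac{97}{9}\qquad\text{and}\qquad z_1>y_1^2\geq\frac{16}9,
\]
so that $\sum_iz_i>16$. Hence $y_4\leq2$, as required.

For such an $i$, the last fraction in~\eqref{z4} is an integer, and $y_i\geq-3$ because $z_i<16$. Together with the restrictions on $s$ and $w$, this leaves only the pairs in Table~\ref{tab1}. The corresponding values of $k$ are in Table~\ref{tab2}.

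\begin{table}[ht]
\centering
\caption{Possibilities for $(s,w)$ when $\ell=4$}\label{tab1}
\smallskip
\begin{tabular}{r|l|l}
\hline
$y_i$ & Condition & $(s,w)$\\ \hline
$2$ & $w+2\mid5s-4$ & $(3,9)$, $(4,6)$\\
$1$ & $w+1\mid4$ & none\\
$0$ & $w\mid s+4$ & $(1,5)$, $(3,7)$, $(4,8)$\\
$-1$ & $w-1\mid4s+4$ & $(1,5)$, $(1,9)$, $(2,5)$, $(2,7)$, $(2,13)$,\\
 & & $(3,5)$, $(3,9)$, $(3,17)$, $(4,5)$, $(4,6)$\\
$-2$ & $w-2\mid15s+4$, $z_i<16$ & $(1,21)$, $(2,19)$, $(3,51)$\\
$-3$ & $w-3\mid40s+4$, $z_i<16$ & $(1,25)$, $(1,47)$\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\centering
\caption{Block sizes when $\ell=4$}\label{tab2}
\smallskip
\begin{tabular}{rl|rl|rl|rl}
\hline
\multicolumn{2}{c|}{$s=1$}&\multicolumn{2}{c|}{$s=2$}&\multicolumn{2}{c|}{$s=3$}&\multicolumn{2}{c}{$s=4$}\\
$w$&$k$&$w$&$k$&$w$&$k$&$w$&$k$\\ \hline
$5$&$2^3\cdot5$&$5$&$79$&$5$&$2\cdot59$&$5$&$157$\\
$9$&$2\cdot103$&$7$&$3\cdot67$&$7$&$7\cdot43$&$6$&$2^2\cdot5\cdot13$\\
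$21$&$2^7\cdot19$&$13$&$3\cdot397$&$9$&$2^3\cdot7\cdot11$&$8$&$2\cdot293$\\
$25$&$2\cdot5\cdot11\cdot37$&$19$&$3\cdot17\cdot71$&$17$&$2^2\cdot11\cdot89$&&\\
$47$&$11\cdot2411$&&&$51$&$7^2\cdot19\cdot109$&&\\ \hline
\end{tabular}
\end{table}

By~\eqref{smooth}, $s=1$ and $w\in\{5,21\}$. If $w=21$, then $y_i=-2$ and $|I_i|a_i=19t_i$. This forces $a_i=19$ and $t_i=|I_i|$. Then $u\geq2$, contradicting $s(w+1)u<16$.

Hence $w=5$ and $k=40$. An element of order $5$ in $K$ induces a $5$-cycle on the letters in some coordinate $j$. So $a_j=5$, $t_j=|I_j|$, $m_j=5$ and $k_j=8$. In particular, no $(|I_i|,t_i)$ equals $(4,3)$. None equals $(3,2)$ either, as some $m_{i'}=3a_{i'}$ would then divide $40$. Thus every $k_i$ divides $40$. Since $\sum_ik_i=35$, the three values other than $k_j$ sum to $27$, so they are $2$, $5$ and $20$. But then $\sum_im_i=35>4w$, a contradiction.
\end{proof}

\begin{lemma}\label{three}
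Under Hypothesis~\ref{H}, $(w,\ell)=(7,3)$ and $B$ is an image of $B_0$ under $G$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{five} and~\ref{four}, $\ell=3$. Put $f(y)=3+s(y^2-y+1)$. Lemma~\ref{ident}(iv) reads
\begin{equation}\label{z3}
(w+y_i)z_i=f(y_i),\qquad z_1+z_2+z_3+su=9.
\end{equation}
Since $k=1+s(w^2+w+1)/3$, either $3\mid s$ or $w\equiv1\pmod3$. In both cases $3$ divides $s(2w+1)$, so
\begin{equation}\label{mod3}
z_i-sm_i=3k_i-s(2w+1)\in3\mathbb{Z}.
\end{equation}

\medskip\noindent\textit{Claim:} The $z_i$ are not all equal to $3$.

\smallskip\noindent\textit{Proof of Claim.}
Suppose that they are. Then $u=0$, and the $y_i$ are roots of
\[
sy^2-(s+3)y+(s+3-3w)=0
\]
with $\sum_iy_i=0$. None is zero, as $s<3w-3$. After reordering they are therefore $y,y,-2y$. The sum and product of the two roots give
\[
y=-\frac{s+3}{s},\qquad w=\frac{(s+2)(s+3)}{s},\qquad m_3=\frac{(s+3)(s+4)}{s}.
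\]
Thus $s$ divides $6$. By Lemma~\ref{ident}(ii), $K$ fixes no coordinate, so it is transitive on coordinates. As $m_3\neq m_1=m_2$, we have $t_3=1$ and $m_3=3a_3$. This excludes $s=1$ and $s=3$. For $s=2$ or $6$ the number $m_1$ is not an integer, so $t_1=2$, and
\[
(s,w,k,a_1,a_3)=(2,10,75,5,5)\quad\text{or}\quad(6,12,315,7,5).
\]

Let $B'$ consist of the $k/3$ points of $B$ whose letter from $O_3$ lies in coordinate $3$. It contains every neighbour of $\alpha$ in $B$. The stabiliser in $K$ of coordinate $3$ is transitive on $B'$. Now $K_0$ has index at most $2$ in each coordinate stabiliser, and $|B'|$ and the $a_i$ are odd. Hence $K_0$ is transitive on $B'$, and the projection of $B'$ to coordinate $i$ has size $a_i$. If $p_{ij}$ is the size of the projection to coordinates $i$ and $j$, then
\[
s=\sum_{i<j}\Bigl(\frac{|B'|}{p_{ij}}-1\Bigr),
\]
where each quotient is an integer.

If $|B'|=25$, each summand is divisible by $4$, whereas $s=2$. If $|B'|=105$, then $p_{13}=p_{23}=35$, since $5$ and $7$ are coprime, and so $p_{12}=35$ because $s=6$. Thus $K_0$ is edge-transitive on a $5$-regular bipartite graph with parts of size $7$. The bipartite complement is a union of cycles of equal length, and hence is a $14$-cycle. Its automorphism group has order $28$, so cannot be transitive on $35$ edges. This proves the Claim.

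\medskip\noindent\textbf{Case 1:} $K$ is transitive on coordinates and $t_1<3$.

If all $t_i=1$, then $3$ divides each $m_i$. By~\eqref{mod3} and~\eqref{z3} all $z_i=3$, contrary to the Claim. So we may take $(t_1,t_2,t_3)=(2,2,1)$. Then $z_1=z_2\in\frac32\mathbb{Z}$ and $z_3\in3\mathbb{Z}$, whence $su\leq3$.

As $m_3=3a_3$ divides $k$, we have $s\geq2$, for $s=1$ would give $w\equiv1$ and $k\equiv2\pmod3$. Since $3\mid u$, it follows that $u=0$. By the Claim, $z_1=3/2$ and $z_3=6$. With $y=y_1$ and $y_3=-2y$, the equations~\eqref{z3} give $4f(y)-f(-2y)=18y$, that is, $(9+3s)(1-2y)=0$. Hence
\[
y=\tfrac12,\qquad m_3=w-1,\qquad s=2w-3,\qquad a_1=\frac{2w+1}3<w.
\]
Now~\eqref{mod3} yields $k_3=w(2w+1)/3>a_1^2$. This is impossible, because the points counted by $k_3$ have their first two letters in $O_1$.

\medskip\noindent\textbf{Case 2:} $K$ fixes a coordinate, or $t_1=3$.

Here all the $m_j$ and $z_j$ are integers. Choose $i$ with $t_i=|I_i|$, and put $x=-y_i$, so that $0\leq x\leq u$. By~\eqref{mod3} and the Claim, $3\nmid s$. Thus $w\equiv1\pmod3$ and $w\geq7$. From~\eqref{z3} and~\eqref{mod3},
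\begin{equation}\label{x}
w=x+\frac{3+s(x^2+x+1)}{z_i},\qquad z_i+sx\leq7,\qquad z_i+sx\equiv s\pmod3.
\end{equation}

Suppose that $x=0$, so that $s=wz_i-3\geq w-3$. If $u\geq1$, then $s\leq6$, so $(s,w,k)=(4,7,77)$, contradicting~\eqref{smooth}. Hence $u=0$, and the other two values $y_j$ are $y$ and $-y$ for some $y\geq0$. If $y=0$, then all $z_j=3$. If $y=1$, then $w+1$ divides $f(1)=f(0)=wz_i$, so $z_i\geq8$. If $y\geq2$, then
\[
\frac{f(-y)}{w-y}\geq\frac{7w-18}{w-2}>6\qquad\text{and}\qquad f(y)\geq3+(w-3)(y+1)>w+y,
\]
so $\sum_jz_j\geq7+2+1$. Each of these is a contradiction.

Thus $x\geq1$. The last two conditions in~\eqref{x} allow $s=1$ with $z_i+x\in\{4,7\}$, and $(s,x,z_i)=(2,1,3)$, $(2,2,1)$ or $(4,1,3)$. Of these twelve possibilities, six give $w\geq7$ with $w\equiv1\pmod3$. They are listed below, with the sum $3+s(w+1)-k_i$ of the other two numbers $k_j$.
\[
\begin{array}{c|cccccc}
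(s,x,z_i)&(1,2,2)&(1,3,4)&(1,3,1)&(1,5,2)&(1,6,1)&(2,2,1)\\ \hline
w&7&7&19&22&52&19\\
k&20&20&128&170&920&255\\
k_i&4&5&8&10&20&15\\
\sum_{j\neq i}k_j&7&6&15&16&36&28
\end{array}
\]
In the last four columns, the bottom entry is not a sum of two divisors of $k$. So $(s,w,k)=(1,7,20)$, and the $m_j$ are $4,10,5$ or $4,20,4$ in some order. The second option has $\sum_jm_j>3w$. In the first, the value $10>w$ must come from a coordinate orbit of size $2$, on which both $m_j$ are even. We may therefore assume that $K$ interchanges coordinates $1$ and $2$, and that
\[
(m_1,m_2,m_3)=(4,10,5),\qquad(a_1,a_2,a_3)=(2,5,5).
\]

Let $B'$ consist of the $10$ points of $B$ whose first letter lies in $O_1$. It is a $K_0$-orbit, and its projections to the three coordinates have sizes $2$, $5$ and $5$. Hence its projections to $\{1,2\}$ and to $\{1,3\}$ are injective. The unique neighbour of $\alpha$ in $B$ lies in $B'$, and so differs from $\alpha$ in coordinate $1$. Thus $B'$ is the product of a $2$-set in coordinate $1$ with the graph of a bijection between $5$-sets in coordinates $2$ and $3$. The same holds for $B\setminus B'$, with the first two coordinates interchanged.

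Label the used symbols of coordinate $3$ by $1,\dots,5$, and transfer these labels to $O_2$ by the two bijections. Label the letters of $O_1$ in each of the first two coordinates by $6$ and $7$. Then $B$ becomes $B_0$.
\end{proof}

\subsection{Diagonal actions}

\begin{lemma}\label{diag}
If $\ell\in\{1,2\}$, then no subgroup of $A(d,T)\wr\Sy_\ell$ is flag-transitive on a $2$-design on its $|T|^{\ell(d-1)}$ points.
\end{lemma}

\begin{proof}
Suppose otherwise. By Lemma~\ref{over}(ii) we may assume that $G=A(d,T)\wr\Sy_\ell$. By~\eqref{basic}, $e$ is coprime to $|T|$, so it is odd.

Let $\alpha$ be the point all of whose $\ell$ components are $[1,\dots,1]$, and let $C$ be an $\Aut(T)$-orbit on $T\setminus\{1\}$. Consider the points obtained by replacing one entry $1$, in one component of $\alpha$, by an element of $C$. They form a $G_\alpha$-invariant set, of size $\ell d|C|$ if $d\geq3$ and of size $\ell|C\cup C^{-1}|$ if $d=2$. Hence $e$ divides $d|C|$ for every $C$, and Lemma~\ref{simple} shows that $e$ divides $d$. In particular $d=3$ or $d\geq5$.

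For $i<j$, the element $x_i^{-1}x_j$ depends only on the coset $[x_1,\dots,x_d]$. Consider the functions that depend only on one such element in one component. They span a submodule that contains nonconstant functions and has dimension at most $\ell\binom d2|T|<d^2|T|$. By~\eqref{basic} and~\eqref{key},
\[
|T|^{\ell(d-1)}=v<ek<d^5|T|^2.
\]
As $|T|\geq60$, this forces $\ell=1$ and $d=e=3$.

Now $3k=a|T|^2+3-a$ with $a\in\{1,2\}$. So $k$ is divisible neither by $4$ nor by any odd prime divisor of $|T|$. Since $k$ divides $|G|=6|T|^3|\Out(T)|$, it divides $6|\Out(T)|$. Therefore $|T|^2/3<k\leq6|T|$, a contradiction.
\end{proof}

\subsection{Affine actions and completion of the proof}

Let $G$ and $\D$ be as in Theorem~\ref{Th1}. Suppose first that $G=V{:}G_0$ is affine. Identify the dual space of $V$ with its group of complex characters, and let $O$ be a $G_0$-orbit of nontrivial characters. These span a submodule of dimension $|O|$, so $k<|O|^2$ by~\eqref{key}. Lemma~\ref{count}, applied to $\varphi(\alpha,\beta)=\sum_{\psi\in O}\psi(\beta-\alpha)$, shows that the rational number $(1-c)|O|$ is an algebraic integer. Hence $e$ divides $|O|$, and $v<ek<|O|^3$. So (i) holds.

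We may now assume that $G$ is neither affine nor almost simple, and apply Lemma~\ref{ONS}. If $\ell\leq2$, then (iii) holds by Lemma~\ref{diag}.

If $\ell\geq3$, then $G\leq N=\Sy_w\wr\Sy_\ell$ for some $w\geq5$. By Lemmas~\ref{over}(ii) and~\ref{three}, $(w,\ell)=(7,3)$, and we may assume that $B_0$ is a block of $\D$. As $w<60$, we are in case (i) of Lemma~\ref{ONS}. Since $k=20$ divides $|G|$, we have $\Soc(H)=\Al_7$ rather than $\PSL(3,2)$.

The stabiliser $N_{B_0}$ contains a transposition in each factor $\Sy_7$, and it interchanges two coordinates. The group $G$ contains $\Al_7^3$ and is transitive on coordinates. Hence $N=N_{B_0}G$, so $B_0^G=B_0^N$ and $\D=\D_0$. Thus (iv) holds. \qed

\section{Proof of Theorem~\ref{Th2}}\label{sec5}

Throughout this section $H=G_\alpha$ is a point stabiliser, and so is a maximal subgroup of $G$ not containing $X$. A subgroup $L$ is point-transitive if and only if $G=HL$, that is, if and only if $H$ is transitive on the cosets of $L$.

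\subsection{Alternating groups}

Let $X=\Al_n$ with $n\geq100$, and consider the action of $H$ on $\{1,\dots,n\}$. It is not $6$-transitive~\cite[Section~7.3]{DM}. Applying Theorem~\ref{Th3}(ii) to the pointwise stabiliser of six symbols gives $v<n^{24}$. If $H$ is primitive, then Bochert's bound~\cite[Theorem~3.3B]{DM} gives $v\geq\frac12\lfloor(n+1)/2\rfloor!>n^{24}$, a contradiction.

Suppose that $H$ is the stabiliser of a partition into $b$ parts of size $a$, with $a,b\geq2$. Then $H$ is intransitive on $2$-subsets, so $v<\frac14\binom n2^4<n^8/64$. On the other hand, counting only those partitions whose parts are transversals of a fixed partition into $a$ parts of size $b$, we find
\[
v\geq(b!)^{a-1}\geq2^{(a-1)(b-1)}\geq2^{n/2-1}>n^8/64.
\]

Hence $H$ is intransitive, and $\P$ is the set of $j$-subsets for some $j<n/2$. Lemma~\ref{family} gives $k<n^2$ and $\binom nj<j(n-j)n^2$. For $n\geq100$ we have $\binom n4>4(n-4)n^2$ and $\binom n5>n^4/4$. Therefore $j\leq3$.

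Suppose that $j=3$, and let $B$ be a block through $\alpha=\{1,2,3\}$. The number of members of $B$ meeting $\alpha$ in two symbols is $s=3(n-3)c$. Since $v-1=(n-3)(n^2+2)/6$, we have
\[
18k=18+s(n^2+2),
\]
and so $1\leq s\leq17$. For $i\in\alpha$, let $O_i$ be the $G_B$-orbit of $i$, let $t_i=|\alpha\cap O_i|$, and let $k_i$ be the number of members of $B$ containing $i$. As in Section~\ref{sec4}, the numbers $m_i=k/k_i=|O_i|/t_i$ have sum at most $n$. By Lemma~\ref{count},
\[
\sum_ik_i=3+3c\Bigl(\binom{n-1}2-1\Bigr)=3+\frac{sn}2.
\]
Put $y_i=3m_i-n$ and $z_i=6k_i-s(n-y_i)$. Both lie in $\frac12\mathbb{Z}$, and
\begin{equation}\label{alt}
(n+y_i)z_i=18+s(y_i^2+2),\qquad\sum_iz_i=18+s\sum_iy_i,\qquad\sum_iy_i\leq0.
\end{equation}
Thus the $z_i$ are positive with sum at most $18$, and there are only finitely many possibilities for $(s,z_1,z_2,z_3)$. For each of these, solving the first equation of~\eqref{alt} gives
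\[
y_i=\frac{z_i}{2s}+\varepsilon_i\sqrt{\frac{z_in}{s}}+O(n^{-1/2}),\qquad\varepsilon_i=\pm1.
\]
If infinitely many $n$ occur, then infinitely many occur with the same $s$, $z_i$ and $\varepsilon_i$. By~\eqref{alt}, $\sum_iy_i$ is then constant. Letting $n\to\infty$, we obtain $\sum_i\varepsilon_i\sqrt{z_i}=0$ and $\sum_iy_i=\sum_iz_i/(2s)>0$, contradicting~\eqref{alt}. This proves part~(a).

\subsection{Classical groups}

Let $X$ be classical, with natural module $V$ of dimension $n\geq100$ over $\mathbb{F}_q$. In the unitary case this means that $X=\mathrm{PSU}(n,q^{1/2})$.

Let $L$ be the stabiliser in $G$ of a totally singular $2$-space, or of any $2$-space in the linear case. If $X=\PSL(n,q)$ and $G\nleq\mathrm{P\Gamma L}(n,q)$, take instead the stabiliser of an incident pair of subspaces of dimensions $2$ and $n-2$. Then $L$ is a maximal subgroup of index less than $q^{4n}$.

The factorisations of $G$ into two maximal subgroups not containing $X$ are listed in~\cite[Theorem~A]{LPS2}. For $n\geq100$, the only parabolic factors that appear are stabilisers of $1$-spaces, of hyperplanes, or of maximal totally singular subspaces. Hence $G\neq HL$, and Theorem~\ref{Th3}(ii) gives
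\[
v<q^{16n}<q^{n^2/5}.
\]

By Aschbacher's theorem~\cite{Asch}, $H$ lies in one of the geometric classes $\mathcal{C}_1,\dots,\mathcal{C}_8$, or is almost simple and irreducible. In the latter case, either $|H|<q^{3n}$ or $H$ has socle $\Al_{n+1}$ or $\Al_{n+2}$, by~\cite[Theorem~4.1]{Lie}. Either way its index exceeds $q^{n^2/5}$. The orders in~\cite[Chapter~4]{KL} show that the members of $\mathcal{C}_2,\dots,\mathcal{C}_8$ also have index greater than $q^{n^2/5}$, except for $\mathrm{O}^{\pm}(n,q)$ in $\mathrm{Sp}(n,q)$ with $q$ even. That action is listed in the theorem, so we may assume that $H\in\mathcal{C}_1$.

\medskip\noindent\textbf{Case 1:} $\P$ is an orbit of subspaces.

Passing to perpendicular spaces or to the dual space if necessary, we may assume that these subspaces have dimension $j\leq n/2$. Suppose that $j\geq4$. Outside the linear case the subspaces are totally singular or nondegenerate. In all cases the formulae in~\cite[Section~4.1]{KL} give
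\[
v\geq q^{j(2n-3j-1)/2}\geq q^{4n-26}.
\]
Let $\Sigma$ be the $G$-orbit of a $1$-space contained in $\alpha$, and let $\Sigma(\beta)$ be the set of members of $\Sigma$ contained in $\beta$. Lemma~\ref{family} applies with $M<q^n$ and $h<q^{n/2}$. It gives $v<q^{7n/2}$, a contradiction. Hence $j\leq3$.

\medskip\noindent\textbf{Case 2:} $X=\PSL(n,q)$, $G\nleq\mathrm{P\Gamma L}(n,q)$, and $\P$ is an orbit of pairs $\{U,W\}$.

Here $\dim U=j<n/2$ and $\dim W=n-j$, and either $U\subset W$ or $V=U\oplus W$. If $j\geq2$, then $v\geq q^{j(2n-3j)}\geq q^{4n-12}$. Let $\Sigma$ be the set of all $1$-spaces and hyperplanes, on which $G$ is transitive. Assign to $\{U,W\}$ the $1$-spaces of $U$ and the hyperplanes containing $W$. Lemma~\ref{family} applies with $M<2q^n$ and $h<2q^{n/2}$. It gives $v<16q^{7n/2}$, a contradiction. Thus $j=1$, and the proof of part~(b) is complete. \qed

\end{document}
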